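# A short proof that the trees of the uniform spanning forest induce recurrent graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyons, Peres and Sun proved that for $d\ge 8$, every tree of the uniform spanning forest of $\mathbb Z^d$ induces a recurrent subgraph of the lattice. We prove this with one first-moment bound and one explicit test function. The idea is to label the branches along the ray from the origin by the clock of the random walk *before* its loops are erased. The only fact about the forest that the proof needs is Wilson's algorithm. With one more elementary lemma, the same labels give the range $d\ge6$ recently obtained by Li, Liu and Peres. They also give linear growth of resistance along the ray for $d\ge9$, including on nonunimodular transitive graphs.

## 1. Introduction

Let $F$ be the wired uniform spanning forest of a graph $\Gamma$. An *induced component* consists of the vertices of one tree of $F$ and all edges of $\Gamma$ between them. We write $H$ for the induced component of a fixed vertex $o$, and $\gamma=(\gamma_0,\gamma_1,\dots)$ for the ray from $o$ in $F$. Deleting the edges of $\gamma$ splits the tree of $o$ into *bushes*, one at each vertex of $\gamma$.

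**Theorem 1** (Lyons–Peres–Sun [LPS, Theorem 1.1]). *If $\Gamma=\mathbb Z^d$ with $d\ge8$, then almost surely every induced component is recurrent.*

### Previous proofs

We know of two proofs. Both number the bushes by their position on $\gamma$.

Lyons, Peres and Sun bound the number of edges between bushes using a measure on marked loops. They also need an estimate on how often the loop erasure of a growing walk has a given length [LPS, Lemma 2.7, Proposition 2.8, Lemma 3.1]. They then choose a very sparse sequence of cutsets, show by Borel–Cantelli that these are eventually disjoint, and apply the Nash-Williams criterion.

Li, Liu and Peres [LLP, Theorem 1.1] have the best known result: recurrence for all $d\ge6$, and transience for $d=5$. Their recurrence proof (see [LLP, §1.4]) traces the random walk on $H$ onto $\gamma$. It identifies the resulting conductances with conditional attachment probabilities, which rests on the resampling theorem [LPS, Theorem 1.4]. It then bounds their means by an injective loop count and concludes by harmonic extension.

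### What is new

The main contribution is the proof of Theorem 1 in Section 3. The ray $\gamma$ is the loop erasure of a simple random walk $S$. We label the bush at $z\in\gamma$ by the time at which $S$ first visits $z$. These labels have gaps and need not increase along $\gamma$, but neither defect matters for a test function. In exchange, the expected number of edges between two labels can be bounded by the Chapman–Kolmogorov equation alone.

The proof therefore has no loop count and no estimate on loop-erased walk. It uses no cutsets, resampling theorem, traced walk or harmonic extension. On $\mathbb Z^d$, even the one-end theorem, which both earlier proofs use, can be dropped (Remark 4). The proof applies verbatim to the extension of Theorem 1 to transitive graphs, [LPS, Theorem 3.2].

Sections 4 and 5 are not needed for Theorem 1. They show that time labels also give short proofs of the following further results.

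**Theorem 2.** *Let $\Gamma$ be a connected, locally finite, vertex-transitive graph whose balls of radius $r$ have at least $cr^d$ vertices, for some $c>0$.*

*(a) If $d\ge6$, then almost surely every induced component is recurrent.*

*(b) If $d\ge9$, then $\liminf_{n\to\infty} n^{-1}R^H_{\rm eff}(o,\gamma_n)>0$ almost surely.*

For $\mathbb Z^d$, part (a) is due to [LLP], and we follow their idea of extending harmonically from the ray. We replace the resampling theorem by the exchange of a single edge, and the loop count by time labels.

For unimodular $\Gamma$, part (b) is [LPS, Theorems 1.3 and 4.3]. It is proved there using two-sided loop-erased walk and the indistinguishability of trees, and we use neither. Lyons, Peres and Sun expected that unimodularity could be removed. To our knowledge that case is new.

The bush decomposition, and the use of two Wilson walks to detect an edge between bushes, come from [LPS]. Comparison with a long-range network on the integers is also used in [LLP]. Recurrence of the inverse-square network is classical; for random versions see Berger [Be]. We do not reprove the transience or return-probability results of [LLP].

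## 2. Standard facts

Throughout, $\Gamma$ is a graph as in Theorem 2 with $d>4$, and $D$ is its degree. For Theorem 1, take $\Gamma=\mathbb Z^d$ and $D=2d$. Let $p_k(x,y)$ be the transition probabilities of simple random walk on $\Gamma$, and let $G=\sum_{k\ge0}p_k$. Both are symmetric. A walk from $x$ visits $z$ with probability at most $G(x,z)$. Constants $C$ depend only on $\Gamma$ and $d$, and may change from line to line.

**Return probabilities** [LP, Corollary 6.32]. For $k\ge1$, we have $p_k(o,o)\le Ck^{-d/2}$. In particular, $\Gamma$ is transient.

**Dirichlet principle** [LP, Chapter 2]. For a function $u$ on the vertices of $H$, put
$$\mathcal E(u)=\sum_{\{x,y\}\in E(H)}(u(x)-u(y))^2 .$$
The graph $H$ is recurrent if and only if
$$\operatorname{cap}_H(o):=\inf\{\mathcal E(u): u(o)=1,\ u\text{ has finite support}\}=0 .$$
As in [LPS], $R^H_{\rm eff}(a,b)^{-1}=\inf\{\mathcal E(u):u(a)=0,\ u(b)=1\}$.

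**Wilson's algorithm** ([W]; [BLPS, Theorem 5.1 and its proof]). Enumerate the vertices, and start an independent simple random walk from each in turn. Stop the walk when it hits the forest built so far, possibly at time $0$ or never, and add its loop erasure to the forest. Orient each added path in its direction of travel.

The law of the resulting oriented forest $F$ does not depend on the enumeration. It is the weak limit, as finite sets $\Lambda$ exhaust $\Gamma$, of the uniform spanning tree of the graph obtained by identifying $\Lambda^c$ to one vertex $\partial$, oriented toward $\partial$. Each vertex has one outgoing *arrow*, and following the arrows from $x$ gives the *ray* from $x$.

**One end** ([BLPS, Theorem 10.1] for $\mathbb Z^d$; [LMS] for transient transitive graphs). Almost surely every tree of $F$ has one end. Equivalently, each vertex lies on the rays of only finitely many vertices. In particular, all bushes are finite.

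## 3. Proof of Theorem 1

Start Wilson's algorithm at $o$, and let $S$ be its first walk, so that $\gamma$ is the loop erasure of $S$. The rest of the algorithm sees $S$ only through $\gamma$. Hence $F$ and $S$ are conditionally independent given $\gamma$. Since $\gamma$ is a function of $F$, the joint law of $(S,F)$ is the same for every ordering of the remaining vertices.

A vertex $x$ belongs to $H$ exactly when its ray meets $\gamma$. In that case let $\pi(x)$ be the first vertex of $\gamma$ on its ray, and give $x$ the label
$$h(x)=\min\{t\ge0:S_t=\pi(x)\}.$$
An event such as $\{\pi(x)=z\}$ is understood to include the condition $x\in H$.

**Lemma 3.** *For $0\le s<t$, let $N(s,t)$ be the number of edges of $H$ whose endpoints have labels $s$ and $t$. Then $\mathbb E N(s,t)\le C(t-s)^{2-d/2}$.*

*Proof.* Condition on $S$. Fix neighbours $x,y$ and distinct vertices $z,w\in\gamma$. Run the next two walks of Wilson's algorithm from $x$ and then from $y$.

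If $\pi(x)=z$, the walk from $x$ stops at $z$. If also $\pi(y)=w$, the walk from $y$ cannot stop on the branch just attached to $z$, so it stops at $w$. The two unstopped walks are independent, so
$$\mathbb P(\pi(x)=z,\ \pi(y)=w\mid S)\le G(x,z)\,G(y,w).$$
Now $N(s,t)=0$ unless $S_s$ and $S_t$ are distinct vertices of $\gamma$. Summing over $x$ and $y$ gives
$$\mathbb E[N(s,t)\mid S]\le\sum_x\sum_{y\sim x}G(S_s,x)\,G(y,S_t)=D\sum_{k\ge1}k\,p_k(S_s,S_t),\tag{1}$$
because there are $k$ ways to write $k=i+1+j$ with $i,j\ge0$. By symmetry and the Chapman–Kolmogorov equation,
$$\mathbb E\,p_k(S_s,S_t)=p_{k+t-s}(o,o).\tag{2}$$
So the right side of (1) has mean at most $C\sum_{j>t-s}j^{1-d/2}\le C(t-s)^{2-d/2}$. ∎

*Proof of Theorem 1.* For $n\ge2$, let
$$f_n(s)=\Bigl(1-\frac{\log(s+1)}{\log n}\Bigr)_+ .$$
Substituting $i=s+1$ and $l=t-s$, we have
$$\sum_{0\le s<t}\frac{(f_n(s)-f_n(t))^2}{(t-s)^2}\le\frac1{\log^2n}\sum_{i=1}^{n-1}\sum_{l\ge1}\frac{\log^2(1+l/i)}{l^2}\le\frac C{\log n}.\tag{3}$$
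For the last step, the terms of the inner sum decrease in $l$, so that sum is at most $i^{-1}\int_0^\infty r^{-2}\log^2(1+r)\,dr=C/i$.

The function $u=f_n\circ h$ satisfies $u(o)=1$. It is supported on at most $n$ bushes, so its support is finite. When $d\ge8$, Lemma 3 and (3) give
$$\mathbb E\operatorname{cap}_H(o)\le\mathbb E\,\mathcal E(u)=\sum_{0\le s<t}\mathbb EN(s,t)\,(f_n(s)-f_n(t))^2\le\frac C{\log n}.$$
Letting $n\to\infty$ shows that $H$ is almost surely recurrent. The vertex $o$ was arbitrary and there are countably many vertices, so the theorem follows. ∎

**Remark 4 (the one-end theorem is not needed on $\mathbb Z^d$).** It was used only to see that $u$ has finite support. Instead, let $|x|$ be the $\ell^1$ norm, put $\chi(x)=f_m(|x|)$, and use the finitely supported function $\min(u,\chi)$.

Its energy exceeds $\mathcal E(u)$ by at most the sum of $(\chi(x)-\chi(y))^2$ over the edges touching the support of $u$. Wilson's algorithm and the standard Green function bound give
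$$\mathbb P(x\in H,\ u(x)>0)\le\sum_{s<n}\mathbb E\,G(x,S_s)\le nG(o,x)\le Cn(1+|x|)^{2-d}.$$
For $y\sim x$, the difference $|\chi(x)-\chi(y)|$ is at most $2/((1+|x|)\log m)$, and it vanishes if $|x|\ge m$. The expected excess energy is therefore at most
$$\frac{Cn}{\log^2m}\sum_{|x|<m}(1+|x|)^{-d}\le\frac{Cn}{\log m}.$$
Now let $m\to\infty$ before $n\to\infty$.

## 4. Dimensions six and seven

We keep the function $u=f_n\circ h$ and average it. Set $u=0$ outside $H$, and define
$$\bar u(x)=\mathbb E[u(x)\mid H,S].$$
On $\gamma$ the values of $u$ are determined by $S$, so $\bar u=u$ there. For $x\in H$, write
$$Lv(x)=\sum_{y\in H,\ y\sim x}(v(x)-v(y)).$$

**Lemma 5.** *Almost surely, $L\bar u(x)=0$ for every $x\in H\setminus\gamma$.*

*Proof.* Let $K$ be a cycle of $\Gamma$, and let $e,e'$ be distinct edges of $K$. In any finite connected graph containing $K$, replacing $e$ by $e'$ is a bijection from the spanning trees containing $K-e'$ to those containing $K-e$. These are cylinder events, and only two coordinates change. The replacement therefore also preserves probabilities in the weak limit $F$.

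Fix $x$. For neighbours $y,y'$ of $x$ and distinct vertices $w,w'$, consider the event
$$A(y,w;y',w')=\{x\notin\gamma,\ \text{the arrow at $x$ points to $y$},\ \pi(y)=w,\ \pi(y')=w'\}.$$
On this event the rays from $o$, $y$ and $y'$ all avoid $x$. For $y'$, this is because $\pi(y')\ne\pi(x)$. Redirecting the arrow at $x$ to $y'$ thus changes neither these rays nor $H$. It is a bijection onto $A(y',w';y,w)$.

The edge $xy'$ closes a cycle $K$ in $F$, and $K$ contains $xy$. Splitting according to the countably many possible $K$, we see from the first paragraph that the bijection preserves probabilities. Hence the two events have the same conditional probability given $(H,\gamma)$. By conditional independence, they also have the same conditional probability given $(H,S)$.

On the event $x\in H\setminus\gamma$,
$$Lu(x)=\sum_{y,y'}\ \sum_{w\ne w'\in\gamma}\mathbf 1_{A(y,w;y',w')}\,(u(w)-u(w')).$$
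At most $D$ terms are nonzero, so we may take conditional expectations given $(H,S)$ term by term. The terms then cancel in pairs. ∎

*Proof of Theorem 2(a).* For $x$ outside a ball $B$ about $o$, we have $\bar u(x)\le\mathbb P(\operatorname{supp}u\not\subset B\mid H,S)$. This bound decreases to $0$ almost surely as $B$ grows. So $v=(\bar u-\varepsilon)_+$ has finite support for every $0<\varepsilon<1$. Summation by parts and Lemma 5 give
$$(1-\varepsilon)^2\operatorname{cap}_H(o)\le\mathcal E(v)\le\sum_{\{x,y\}\in E(H)}(v(x)-v(y))(\bar u(x)-\bar u(y))=\sum_{z\in\gamma}v(z)\,L\bar u(z).$$
The last sum involves only the at most $n$ vertices of $\gamma$ where $u>0$. Let $\varepsilon\to0$ and take expectations given $S$:
$$\mathbb E[\operatorname{cap}_H(o)\mid S]\le\sum_{z\in\gamma}u(z)\,\mathbb E[Lu(z)\mid S]=\sum_{z,w\in\gamma}a(z,w)\,u(z)(u(z)-u(w)),\tag{4}$$
where $a(z,w)=\sum_{y\sim z}\mathbb P(\pi(y)=w\mid S)$.

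By Wilson's algorithm, $a(z,w)/D$ is the probability that simple random walk on $\Gamma$ from $z$ makes its first return to $\gamma$ at $w$. Thus $a\le DG$, the row sums of $a$ are at most $D$, and $a$ is symmetric by path reversal. The right side of (4) therefore converges absolutely and equals
$$\frac12\sum_{z,w\in\gamma}a(z,w)(u(z)-u(w))^2\le D\sum_{0\le s<t}G(S_s,S_t)\,(f_n(s)-f_n(t))^2 .$$
By (2), $\mathbb E\,G(S_s,S_t)\le C(t-s)^{1-d/2}$, which is at most $C(t-s)^{-2}$ when $d\ge6$. So (3) again gives $\mathbb E\operatorname{cap}_H(o)\le C/\log n$, and we conclude as before. ∎

## 5. Linear growth of resistance

To obtain a bound valid for all large $n$, we dominate the edge counts by a stationary array. For this we couple $F$ and $S$ differently. The next lemma is a form of the Markov chain tree argument of Anantharam–Tsoucas [AT], Aldous [A] and Broder [Br]. Chan [C] studies its analogue for rotor walks.

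**Lemma 6.** *Let $F'$ be an oriented wired uniform spanning forest, and let $S$ be an independent simple random walk from $o$. At each vertex visited by $S$, replace the arrow of $F'$ by the last step of $S$ out of that vertex. The result $F$ has the same law as $F'$.*

*Proof.* First take a finite set $\Lambda\ni o$. Identify its complement to a vertex $\partial$, keeping parallel edges distinct, and give $\partial$ the single possible arrow $\partial\to o$.

Consider the following finite Markov chain. A state is a position $v$ together with one arrow out of every vertex, such that following the arrows from any vertex leads to $v$. In one step, we resample the arrow at $v$ uniformly and move along it.

The arrows of a state with position $v'$ contain a unique cycle, which passes through $v'$. The predecessors of this state are found by taking the position $v$ just before $v'$ on the cycle, and choosing the old arrow at $v$ arbitrarily. Their transition probabilities into the given state sum to $1$. Hence the uniform measure is stationary, and the same holds for the chain watched only when its position is $\partial$.

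The states with position $\partial$ are the spanning trees oriented toward $\partial$. One excursion from $\partial$ overwrites such a tree by the last exits of a walk from $o$ stopped at $\partial$. This proves the finite version of the lemma.

Now let $\Lambda$ exhaust $\Gamma$. The oriented trees converge in law. By transience, the last exits of the stopped walk from any fixed finite set of vertices eventually agree with those of $S$. The lemma follows. ∎

*Proof of Theorem 2(b).* Construct $F$, and hence $H$ and $\gamma$, as in Lemma 6. Let $\rho_x$ denote the ray from $x$ in $F'$.

**Labels.** The ray $\gamma$ lies in the range of $S$. For $x\in H$, the ray from $x$ in $F$ therefore meets that range, and it agrees with $\rho_x$ up to the first vertex where it does so. Let $\ell(x)$ be the *last* time that $S$ visits this vertex. Since $\gamma$ follows last exits, $\ell$ strictly increases along $\gamma$. Thus $\ell(\gamma_n)\ge n$.

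**A stationary bound.** Let $M(z,w)$ be the number of ordered pairs of neighbours $(x,y)$ such that
$$\bigl(z\in\rho_x\text{ and }w\in\rho_y\setminus\rho_x\bigr)\quad\text{or}\quad\bigl(w\in\rho_y\text{ and }z\in\rho_x\setminus\rho_y\bigr).\tag{5}$$
Put $M_{s,t}=M(S_s,S_t)$ for $0\le s<t$.

Suppose $x,y$ are neighbours in $H$ with $\ell(x)=s<t=\ell(y)$. Then $z=S_s$ and $w=S_t$ are distinct. They are the first vertices of $\rho_x$ and $\rho_y$, respectively, in the range of $S$. If both $w\in\rho_x$ and $z\in\rho_y$, then $F'$ would have a directed cycle. Hence (5) holds. So at most $M_{s,t}$ edges of $H$ have labels $s$ and $t$.

Run Wilson's algorithm for $F'$ from $x$ and then $y$. The first alternative in (5) requires the first walk to visit $z$ and the second to visit $w$, so its probability is at most $G(x,z)G(y,w)$. The second alternative has the same bound, by using the other order. The computation in (1) and (2) now gives
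$$\mathbb EM_{s,t}\le C(t-s)^{2-d/2}.\tag{6}$$

The law of $F'$ is invariant under automorphisms of $\Gamma$, and $F'$ is independent of $S$. By transitivity, the law of the array $(M_{s,t})$ does not depend on where $S$ starts. By the Markov property, $(M_{s+1,t+1})$ has the same law as $(M_{s,t})$. Enlarging the probability space, we extend it to a stationary array indexed by all integers $s<t$.

**The test function.** As in [LPS], we weight each edge by the length of its jump. Put
$$Z_k=1+\sum_{s\le k<t}(t-s)M_{s,t},\qquad g(n)=\sum_{k=0}^{n-1}\frac1{Z_k}.$$
For $d\ge9$, (6) gives
$$\mathbb E\sum_{s\le k<t}M_{s,t}\le C\sum_{l\ge1}l^{3-d/2}<\infty .$$
The $M_{s,t}$ are integers, so almost surely only finitely many of these terms are nonzero, and $Z_k<\infty$. By Birkhoff's theorem, $g(n)/n$ converges almost surely to a conditional expectation of $1/Z_0$. This limit is almost surely positive.

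Let $v(x)=g(\min(\ell(x),n))$. For an edge $xy$ with labels $s<t$, Cauchy–Schwarz gives
$$(v(x)-v(y))^2\le(t-s)\sum_{s\le k<\min(t,n)}Z_k^{-2}.$$
Summing over the edges of $H$ yields $\mathcal E(v)\le\sum_{k=0}^{n-1}Z_k^{-2}(Z_k-1)\le g(n)$. Also $v(\gamma_n)=g(n)$ and $v(o)\le\ell(o)$. For all large $n$, therefore,
$$R^H_{\rm eff}(o,\gamma_n)\ge\frac{(g(n)-\ell(o))^2}{g(n)}\ge g(n)-2\ell(o).$$
Dividing by $n$ completes the proof. ∎
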